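\documentclass{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GKdim}{GKdim}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\dd}{\mathfrak{d}}
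\newcommand{\SL}{\mathfrak{sl}}
\newcommand{\cl}{\mathrm{cl}}

\title{A characterization of iterated Hopf Ore extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To each connected Hopf algebra $H$ of finite Gelfand--Kirillov dimension over a field $\Bbbk$ of characteristic zero we attach a semisimple Lie algebra $\s(H)$, obtained from the Drinfeld double of a dequantization of $H$. We prove that $H$ is an iterated Hopf Ore extension (IHOE) of $\Bbbk$ if and only if $\s(H)$ is a direct sum of copies of $\SL_2(\Bbbk)$, and that $\s(K)$ embeds in $\s(H)$ for every Hopf subalgebra or quotient $K$. A similar criterion holds over any Hopf subalgebra. For algebraically closed $\Bbbk$, the IHOEs are exactly those $H$ whose finite-dimensional simple Yetter--Drinfeld modules have multiplicity-free tensor products. Over such a field, every connected Hopf algebra of GK-dimension at most seven is an IHOE both of $\Bbbk$ and of its primitive part, and seven is optimal for both statements. Finally, IHOEs are not closed under Hopf algebra extensions.
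\end{abstract}

\section{Introduction}

Connected Hopf algebras of finite Gelfand--Kirillov (GK) dimension in characteristic zero include the enveloping algebras of finite-dimensional Lie algebras and the coordinate rings of unipotent groups. Many further examples are built by adjoining one variable at a time. Following \cite{BOZZ15}, a Hopf algebra $H$ is called an \emph{iterated Hopf Ore extension} (\emph{IHOE}) of a Hopf subalgebra $K$ if there are Hopf subalgebras
\[
K=H_0\subset H_1\subset\cdots\subset H_n=H
\]
such that every $H_i$ is an Ore extension of $H_{i-1}$. An IHOE of $\Bbbk$ is connected and has finite GK-dimension. The purpose of this paper is to determine exactly when the converse holds.

Several cases are known. Over an algebraically closed field, $U(L)$ is an IHOE of $\Bbbk$ precisely when all simple factors of $L/\rad L$ are $\SL_2$ \cite{BOZZ15}. Connected graded Hopf algebras of finite GK-dimension are IHOEs of $\Bbbk$ \cite{ZSL20}, and also of their homogeneous Hopf subalgebras \cite{LZ}. Hu and Wu \cite{HW} found noncocommutative examples, of GK-dimension $19$ and more, that are not IHOEs of any proper Hopf subalgebra. Yu and Zhou \cite[Theorem 1.1]{YZ26} proved that Hopf subalgebras and quotient Hopf algebras of an IHOE of $\Bbbk$ are IHOEs of $\Bbbk$.

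We associate with $H$ a Lie bialgebra $\g(H)$ of dimension $\GKdim H$. We denote its Drinfeld double by $\dd(H)$, and put $\s(H)=\dd(H)/\rad\dd(H)$. Our main result is the following.

\begin{thm}[Theorem \ref{criterion}]\label{main}
Let $H$ be a connected Hopf algebra of finite GK-dimension.
\begin{enumerate}
\item $H$ is an IHOE of $\Bbbk$ if and only if $\s(H)\cong\SL_2(\Bbbk)^{\oplus r}$ for some $r\ge0$.
\item If $K$ is a Hopf subalgebra or a quotient Hopf algebra of $H$, then $\s(K)$ embeds in $\s(H)$.
\item $\dim\s(H)\le\GKdim H$.
\end{enumerate}
\end{thm}

A semisimple subalgebra of $\SL_2(\Bbbk)^{\oplus r}$ is again a sum of copies of $\SL_2(\Bbbk)$, so the theorem of Yu and Zhou is a special case of (1) and (2). The double cannot be replaced by $\g(H)$ itself: every split semisimple Lie algebra occurs as $\s(H)$ with $\g(H)$ solvable (Example \ref{solvable}).

Theorem \ref{relative} decides, more generally, whether $H$ is an IHOE of a given Hopf subalgebra. One consequence is that the homogeneity hypothesis on the subalgebra in \cite[Theorem B]{LZ} is not needed for the existence of a Hopf Ore tower (Corollary \ref{graded}). We also extend the theorem on coideal subalgebras \cite[Theorem 1.3]{YZ26} from the base $\Bbbk$ to any connected base (Proposition \ref{coideal}).

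The construction of $\g(H)$ uses a Drinfeld associator. The criterion can nevertheless be stated in terms of $H$ alone.

\begin{thm}[Theorem \ref{YD}]\label{main-YD}
Let $\Bbbk$ be algebraically closed. A connected Hopf algebra $H$ of finite GK-dimension is an IHOE of $\Bbbk$ if and only if the tensor product of any two finite-dimensional simple Yetter--Drinfeld modules over $H$ is multiplicity free.
\end{thm}

Over an algebraically closed field, connected Hopf algebras of GK-dimension at most $4$ are IHOEs of $\Bbbk$ by the classifications in \cite{Zh13,WZZ15}. According to \cite{YZ26}, Hu's thesis raises this bound to $6$. Li and Zhou \cite[Question C]{LZ} asked whether $H$ is always an IHOE of its \emph{primitive part} $U(P(H))$. The smallest counterexample in \cite{HW} has GK-dimension $8$, and \cite{YZ26} records it as the smallest one known. We determine both thresholds.

\begin{thm}[Theorem \ref{seven}]\label{main-seven}
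Let $\Bbbk$ be algebraically closed. Every connected Hopf algebra of GK-dimension at most $7$ is an IHOE of $\Bbbk$ and an IHOE of its primitive part. Both assertions fail in GK-dimension $8$.
\end{thm}

Yu and Zhou asked whether an extension of an IHOE of $\Bbbk$ by another one is an IHOE of $\Bbbk$ \cite[Question 1.2]{YZ26}. The answer is negative.

\begin{thm}[Theorem \ref{extension}]\label{main-extension}
There is an exact sequence of connected Hopf algebras $\Bbbk\to K\to H\to J\to\Bbbk$ in which $K$ and $J$ are IHOEs of $\Bbbk$, while $H$ has GK-dimension $8$ and is not an IHOE of $\Bbbk$.
\end{thm}

The Hopf algebra used here is not new. It is the projective Connes--Moscovici Hopf algebra in codimension two \cite[Section 3.2]{Su13}, a bicrossproduct attached to a decomposition of $\SL_3$. In characteristic $p$, Xiong and Hu \cite[Remark 3.12]{XH26} recently used the same decomposition to show that finite-dimensional Hopf quotients of IHOEs are not closed under extensions. Theorem \ref{main-extension} is the characteristic zero counterpart of their example.

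The proofs run as follows. Etingof and Kazhdan \cite{EK} quantized Lie bialgebras by universal formulas, and Pulmann and \v Severa \cite{PS} did the same for Poisson Hopf algebras. Enriquez and Etingof \cite{EE} showed how to invert such formulas. On a connected Hopf algebra commutators lower the coradical filtration, so all the series involved terminate and no formal parameter is needed. This gives an equivalence between connected Hopf algebras and conilpotent Lie bialgebras. The equivalence is a formal consequence of the works just cited and may be known to specialists (compare \cite{Ta07}); we include a proof. Under it, Hopf subalgebras of $H$ become the subalgebras of $\dd(H)$ that contain $\g(H)^*$, and Hopf Ore extensions become inclusions of codimension one. What remains is a problem about flags in a finite-dimensional Lie algebra.

Section \ref{sec:prelim} collects facts on connected Hopf algebras and on flags. Section \ref{sec:deq} constructs $\g(H)$. Section \ref{sec:double} proves Theorem \ref{main} and the relative results, and Section \ref{sec:YD} proves Theorem \ref{main-YD}. Section \ref{sec:low} treats small GK-dimension and extensions.

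\paragraph{Notation and conventions.}
The field $\Bbbk$ has characteristic zero, and is algebraically closed only where we say so. For a Hopf algebra $H$ we write $H^+=\ker\varepsilon$, $P(H)$ for the primitive space, $H_{(n)}$ for the coradical filtration and $\gr H$ for the associated graded Hopf algebra. We put $u\wedge v=u\otimes v-v\otimes u$.

\section{Preliminaries}\label{sec:prelim}

This section contains the elementary facts needed on the Hopf side and on the Lie side.

\subsection{Connected Hopf algebras and Ore extensions}

Let $H$ be a connected Hopf algebra. Then
\begin{equation}\label{commutator}
[H_{(i)},H_{(j)}]\subseteq H_{(i+j-1)},\qquad \GKdim H=\GKdim\gr H.
\end{equation}
If $\GKdim H<\infty$, then $\gr H$ is a polynomial algebra and $H$ is a noetherian domain. See \cite[Proposition 6.4, Theorem 6.9]{Zh13}, and \cite[Section 3]{ZSL20} for fields that are not algebraically closed.

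A \emph{Poisson Hopf algebra} is a commutative Hopf algebra with a Poisson bracket for which $\Delta$ is a Poisson map.

\begin{lemma}\label{poisson-estimate}
If $A$ is a connected Poisson Hopf algebra, then $\{A_{(i)},A_{(j)}\}\subseteq A_{(i+j-1)}$.
\end{lemma}

\begin{proof}
Let $a\in A_{(i)}$, $b\in A_{(j)}$ and $N=i+j$. We may assume $i,j\geq1$. The iterated coproducts $\Delta^{(N)}a,\Delta^{(N)}b\in A^{\otimes N}$ are sums of pure tensors with at most $i$, respectively $j$, nonscalar factors. The bracket of two such tensors vanishes unless they are both nonscalar in some slot, and in that case they are both scalar in another slot. Hence $(\id-\eta\varepsilon)^{\otimes N}\Delta^{(N)}\{a,b\}=0$, which says that $\{a,b\}\in A_{(N-1)}$.
\end{proof}

\begin{lemma}\label{codim-one}
Let $K$ be a Hopf subalgebra of a connected Hopf algebra $H$ of finite GK-dimension.
\begin{enumerate}
\item If $\GKdim H=\GKdim K+1$, then $H$ is an Ore extension of $K$.
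\item If $H$ is an Ore extension of $K$, then $\GKdim H\le\GKdim K+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \cite[Proposition 3.9]{LZ}. For (2), let $H=K[z;\sigma,\partial]$ and suppose that $\GKdim H\ge\GKdim K+2$. Choose $y_1,y_2\in H$ whose symbols in $\gr H$ are algebraically independent over $\gr K$. The monomials $y_1^iy_2^j$ are then left linearly independent over $K$. If $D$ bounds the $z$-degrees of $y_1,y_2$, the monomials with $i,j\le m$ lie in a free left $K$-module of rank $2Dm+1$. Since $K$ is a noetherian domain, $(m+1)^2\le 2Dm+1$ for all $m$, which is absurd.
\end{proof}

\subsection{Flags of Lie subalgebras}

Let $\p$ be a subalgebra of a finite-dimensional Lie algebra $L$. A \emph{flag from $\p$ to $L$} is a chain of subalgebras from $\p$ to $L$, each of codimension one in the next. The \emph{core} of $\p$ is the largest ideal of $L$ contained in $\p$. We use the classical fact that a simple Lie algebra over $\Bbbk$ with a subalgebra of codimension one is isomorphic to $\SL_2(\Bbbk)$ \cite{Am76}. The case $\p=0$ of the next lemma is known; see \cite{BTV07}.

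\begin{lemma}\label{flag}
Let $\mf c$ be the core of $\p$. There is a flag from $\p$ to $L$ if and only if
\begin{enumerate}
\item[(a)] $L/\p$ has a complete flag of $\p$-submodules, and
\item[(b)] $L/(\rad L+\mf c)\cong\SL_2(\Bbbk)^{\oplus r}$ for some $r\ge0$.
\end{enumerate}
If $\Bbbk$ is algebraically closed, (a) holds if and only if $\p/\mf c$ is solvable.
\end{lemma}

\begin{proof}
Assume (a), and let $\p^\infty$ be the last term of the derived series of $\p$. It is perfect and acts trivially on $L/\p$, so
\[
[\p^\infty,L]=[[\p^\infty,\p^\infty],L]\subseteq[\p^\infty,[\p^\infty,L]]\subseteq[\p^\infty,\p]\subseteq\p^\infty .
\]
Thus $\p^\infty\subseteq\mf c$ and $\p/\mf c$ is solvable. Since $\mf c$ acts trivially on $L/\p$, Lie's theorem gives the last assertion. A flag from $\p$ to $L$ clearly implies (a). So, in proving either implication, we may pass to $L/\mf c$ and assume that $\mf c=0$ and $\p$ is solvable.

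Suppose there is a flag from $\p$ to $L$. As $\p$ is solvable, there is then a flag from $0$ to $L$. The latter property passes to subalgebras and quotients, by taking intersections and images. Hence every simple factor of $L/\rad L$ has a subalgebra of codimension one, and (b) follows.

Conversely, assume (a) and (b). Let $\p_i$ be the image of $\p$ in the $i$th copy of $\SL_2(\Bbbk)$. It is a proper subalgebra, and it lies in a two-dimensional subalgebra $\mf b_i$. Indeed, only the case $\dim\p_i=1$ needs an argument, and there (a) provides a $\p_i$-stable plane containing $\p_i$. The preimage $B\subseteq L$ of $\bigoplus_i\mf b_i$ is solvable and contains $\p$. Enlarging the $\mf b_i$ one at a time gives a flag from $B$ to $L$.

Let $B^{(j)}$ be the derived series of $B$. A $\p$-submodule $W$ between $\p+B^{(j+1)}$ and $\p+B^{(j)}$ equals $\p+(W\cap B^{(j)})$, so it is a subalgebra. By (a), the chain $(\p+B^{(j)})_j$ can therefore be refined to a flag from $\p$ to $B$.
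\end{proof}

\section{Dequantization of connected Hopf algebras}\label{sec:deq}

In this section there is no restriction on GK-dimension. A Lie bialgebra $(\g,[\,,],\delta)$ is \emph{conilpotent} if it is a union of finite-dimensional Lie subcoalgebras whose duals are nilpotent Lie algebras.

\begin{thm}\label{equivalence}
There is an equivalence $H\mapsto\g(H)$ from connected Hopf algebras to conilpotent Lie bialgebras with the following properties.
\begin{enumerate}
\item A morphism $f$ is injective (resp.\ surjective) if and only if $\g(f)$ is. In particular, Hopf subalgebras of $H$ correspond to Lie subbialgebras of $\g(H)$.
\item $\dim\g(H)=\GKdim H$.
\item The primitive part $U(P(H))$ corresponds to $\ker\delta$.
\item $\mathbb N^r$-gradings of $H$ correspond to $\mathbb N^r$-gradings of $\g(H)$, and $\g(H)_0=\g(H_0)$.
\end{enumerate}
\end{thm}

We pass first from Hopf algebras to Poisson Hopf algebras, and then to Lie bialgebras.

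\subsection{From Hopf algebras to Poisson Hopf algebras}

Let $\mathsf H$ and $\mathsf P$ be the $\Bbbk$-linear props of Hopf algebras and of Poisson Hopf algebras. Their morphisms are linear combinations of diagrams built from $m,\Delta,\eta,\varepsilon,S$, permutations and, for $\mathsf P$, the bracket $p$, modulo the axioms. Grade $\mathsf P$ by the number of brackets and put $\widehat{\mathsf P}=\prod_j\mathsf P_j$. In $\mathsf H$, put $\kappa=m-m^{\mathrm{op}}$. Let $I^j$ be the span of the diagrams in which $\kappa$ occurs at least $j$ times, and put $\widehat{\mathsf H}=\varprojlim\mathsf H/I^j$.

\begin{thm}[Pulmann--\v Severa \cite{PS}]\label{PS}
There is a morphism of props $Q\colon\mathsf H\to\widehat{\mathsf P}$ that fixes $\eta$ and $\varepsilon$, sends each of $m,\Delta,S$ to itself plus terms of positive degree, and sends $\kappa$ to $p$ plus terms of degree at least $2$.
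\end{thm}

In \cite{PS} the morphism is written as a power series in $\hbar$, with rational coefficients. The parameter enters only through $\hbar$ times the infinitesimal braiding, which is linear in $p$. So the coefficient of $\hbar^j$ lies in $\mathsf P_j$, and putting $\hbar=1$ gives the form above. We fix one such $Q$ for the rest of the paper. The next lemma is the argument of Enriquez and Etingof \cite{EE}.

\begin{lemma}\label{invert}
$Q$ extends to an isomorphism of filtered props $\widehat{\mathsf H}\to\widehat{\mathsf P}$.
\end{lemma}

\begin{proof}
$Q$ maps $I^j$ into degrees $\geq j$, so it induces $\gr Q\colon\bigoplus_j I^j/I^{j+1}\to\mathsf P$. The source is generated by the classes of $m,\Delta,\eta,\varepsilon,S$ in degree $0$ and the class of $\kappa$ in degree $1$. These classes satisfy the Poisson Hopf axioms. Indeed, $m$ is commutative modulo $I^1$, a commutator satisfies the Jacobi and Leibniz identities, and
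\[
\Delta[a,b]=\sum[a_{(1)},b_{(1)}]\otimes a_{(2)}b_{(2)}+\sum b_{(1)}a_{(1)}\otimes[a_{(2)},b_{(2)}].
\]
We obtain a surjection $\iota\colon\mathsf P\to\bigoplus_jI^j/I^{j+1}$. The composite $\gr Q\circ\iota$ fixes the generators, so it is the identity. Hence $\gr Q$ is bijective, and so is the map between the completions.
\end{proof}

\begin{prop}\label{classical}
There is an isomorphism of categories $H\mapsto H^{\cl}$ from connected Hopf algebras to connected Poisson Hopf algebras. It does not change underlying vector spaces, underlying linear maps, units, counits, coradical filtrations or associated graded Hopf algebras.
\end{prop}

\begin{proof}
Filter the tensor powers of a connected Hopf algebra $H$ by total coradical degree. The operations $m,\Delta,\eta,\varepsilon,S$ preserve these filtrations, and $\kappa$ lowers them by one by \eqref{commutator}. Thus a given tensor is killed by $I^j$ for large $j$, and the action of $\mathsf H$ on $H$ extends uniquely to a continuous action of $\widehat{\mathsf H}$. Composing with $Q^{-1}$ gives a Poisson Hopf algebra $H^{\cl}$ on the same space. Its product, coproduct and antipode differ from those of $H$ by maps that lower the filtration. In particular $(H_{(n)})_n$ is a coalgebra filtration of $H^{\cl}$ beginning with $\Bbbk1$. So $H^{\cl}$ is connected and $H_{(n)}\subseteq(H^{\cl})_{(n)}$.

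Likewise, by Lemma \ref{poisson-estimate}, a connected Poisson Hopf algebra $A$ carries a continuous action of $\widehat{\mathsf P}$. Composing with $Q$ gives a connected Hopf algebra $A^{q}$ with $A_{(n)}\subseteq(A^q)_{(n)}$. By uniqueness of the continuous extensions, the two constructions are mutually inverse. Hence the coradical filtrations coincide, and so do the associated graded Hopf algebras. Finally, a linear map that commutes with one family of structure maps commutes with the action of the completed prop, and therefore with the other family.
\end{proof}

\subsection{From Poisson Hopf algebras to Lie bialgebras}

The following is the unipotent case of Drinfeld's correspondence \cite{Dr87}.

\begin{lemma}\label{drinfeld}
The functor $A\mapsto\g=A^+/(A^+)^2$ is an equivalence from connected Poisson Hopf algebras to conilpotent Lie bialgebras. There is an algebra isomorphism $A\cong\Sym(\g)$, natural in $A$.
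\end{lemma}

\begin{proof}
Forgetting the brackets, this is the equivalence between unipotent affine group schemes $N=\operatorname{Spec}A$ and pronilpotent Lie algebras $\n=\g^*$, together with the isomorphism $\exp\colon\n\to N$ \cite[IV, \S2.4]{DG70}.

Let $M_j=(\Lambda^j\g)^*$ with the adjoint action, so that $M_j\rtimes N$ is unipotent. Right translation identifies skew $j$-derivations of $A$ with morphisms $N\to M_j$. Those compatible with $\Delta$ are the $1$-cocycles, that is, the homomorphic sections of $M_j\rtimes N\to N$. By the equivalence above, differentiation is a bijection from these to the continuous Lie algebra cocycles $\n\to M_j$.

For $j=2$, this matches the skew biderivations of $A$ compatible with $\Delta$ with the skew brackets on $\g$ compatible with $\delta$. The Jacobiator of such a biderivation is a cocycle with $j=3$, whose derivative is the Jacobiator on $\g$. So one vanishes exactly when the other does. Similarly, for a Hopf algebra map $f\colon A\to A'$, the expression $f\{a,b\}-\{fa,fb\}$ defines a cocycle $\operatorname{Spec}A'\to M_2$. It vanishes exactly when the induced map $\g\to\g'$ preserves brackets.
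\end{proof}

\begin{proof}[Proof of Theorem \ref{equivalence}]
Put $A=H^{\cl}$ and $\g(H)=A^+/(A^+)^2$. This is an equivalence by Proposition \ref{classical} and Lemma \ref{drinfeld}. Part (1) follows from the natural isomorphism $A\cong\Sym(\g(H))$. For (2), $\GKdim H=\GKdim\gr H=\GKdim\gr A=\GKdim A=\dim\g(H)$.

For (3), note that $P(H)=H_{(1)}\cap H^+=P(A)$, and that the Hopf subalgebras of $H$ are the same subspaces as the Poisson Hopf subalgebras of $A$. The smallest one containing $P(H)$ is $U(P(H))$ on one side. On the other side it is the coordinate ring of $N/[N,N]$, which corresponds to $[\n,\n]^\perp=\ker\delta$.

For (4), a grading is encoded by the action of $(\Bbbk^\times)^r$ by automorphisms. By naturality it is transported between $H$, $A=\Sym(\g(H))$ and $\g(H)$, and $A_0=\Sym(\g(H)_0)$.
\end{proof}

\section{Drinfeld doubles and iterated Hopf Ore extensions}\label{sec:double}

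Here we translate the IHOE property into Lie theory. From now on $H$ is a connected Hopf algebra of finite GK-dimension, $\g=\g(H)$, and $\n=\g^*$, which is a nilpotent Lie algebra.

\subsection{Definitions and basic properties}

\begin{definition}
The \emph{double} of $H$ is the Drinfeld double $\dd=\dd(H)=\g\oplus\n$. This is the unique Lie algebra containing $\g$ and $\n$ as subalgebras for which the form $(x+\xi,y+\zeta)=\xi(y)+\zeta(x)$ is invariant. We put $\s(H)=\dd/\rad\dd$. For a Hopf subalgebra $K\subseteq H$ we put $\p_K=\g(K)\oplus\n$.
\end{definition}

The action of $\n$ on $\dd/\n\cong\g$ is the coadjoint action $\xi\cdot x=-(\xi\otimes\id)\delta(x)$. It is nilpotent, so $\n$ acts nilpotently on $\dd$.

\begin{lemma}\label{dictionary}
\begin{enumerate}
\item The map $K\mapsto\p_K$ is an order isomorphism from the Hopf subalgebras of $H$ to the subalgebras of $\dd$ containing $\n$, and $\dim\p_K/\n=\GKdim K$.
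\item If $K$ is a Hopf subalgebra or a quotient Hopf algebra of $H$, then $\dd(K)$ is a quotient of a subalgebra of $\dd(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A subspace containing $\n$ has the form $\mf k\oplus\n$ with $\mf k\subseteq\g$. It is a subalgebra exactly when $[\mf k,\mf k]\subseteq\mf k$ and $\delta(\mf k)\subseteq\g\otimes\mf k$. As $\delta$ is skew, this says that $\mf k$ is a subbialgebra. Now apply Theorem \ref{equivalence}.

(2) For a Hopf subalgebra $K$, the space $\p_K^\perp\subseteq\n$ is the annihilator of $\g(K)$, and it is an ideal of $\p_K$. The quotient $\p_K/\p_K^\perp=\g(K)\oplus\g(K)^*$ inherits an invariant form, so it is $\dd(K)$. For a quotient $K$, apply the same argument to the subbialgebra $\g(K)^*\subseteq\n$, exchanging the roles of $\g$ and $\n$.
\end{proof}

\begin{lemma}\label{coisotropic}
Let $\mf i$ be an ideal of $\dd$ such that $\mf r=\dd/\mf i$ is reductive and the image $\mf u$ of $\n$ lies in $[\mf r,\mf r]$. Then $\mf i^\perp\subseteq\mf i$.
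\end{lemma}

\begin{proof}
The form identifies $\mf i^\perp$ with $\mf r^*$. The projection $\tau\colon\mf r^*=\mf i^\perp\to\mf r$ is equivariant and symmetric. So its image $\mf r_1$ is an ideal, and $\ker\tau=\ann\mf r_1$. Since $\n^\perp=\n$, we have $\ann\mf u=\mf i^\perp\cap\n$, and hence $\tau(\ann\mf u)\subseteq\mf u\cap\mf r_1$. On the other hand,
\[
\dim\tau(\ann\mf u)=\dim(\ann\mf u+\ann\mf r_1)-\dim\ann\mf r_1=\dim\mf r_1-\dim(\mf u\cap\mf r_1).
\]
Therefore $\dim\mf r_1\le2\dim(\mf u\cap\mf r_1)$.

Now $\mf u\cap\mf r_1$ is a subalgebra of ad-nilpotent elements in the semisimple algebra $\mf r_1\cap[\mf r,\mf r]$. Over $\overline\Bbbk$ it lies in the nilradical of a Borel subalgebra. In a nonzero semisimple Lie algebra, such a nilradical has less than half the total dimension. This forces $\mf r_1\cap[\mf r,\mf r]=0$, and then $\mf r_1=0$. Thus $\tau=0$.
\end{proof}

\subsection{The criterion}

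\begin{thm}\label{relative}
Let $K\subseteq H$ be a Hopf subalgebra, and let $\mf c_K$ be the core of $\p_K$ in $\dd$. Then $H$ is an IHOE of $K$ if and only if
\begin{enumerate}
\item[(a)] $\dd/\p_K$ has a complete flag of $\p_K$-submodules, and
\item[(b)] $\dd/(\rad\dd+\mf c_K)\cong\SL_2(\Bbbk)^{\oplus r}$ for some $r\geq0$.
\end{enumerate}
If $\Bbbk$ is algebraically closed, (a) is equivalent to the solvability of $\p_K/\mf c_K$.
\end{thm}

\begin{proof}
By Lemma \ref{codim-one} and Lemma \ref{dictionary}(1), towers of Hopf Ore extensions from $K$ to $H$ correspond to flags from $\p_K$ to $\dd$. Apply Lemma \ref{flag}.
\end{proof}

\begin{thm}\label{criterion}
$H$ is an IHOE of $\Bbbk$ if and only if $\s(H)\cong\SL_2(\Bbbk)^{\oplus r}$ for some $r\ge0$. For any Hopf subalgebra or quotient Hopf algebra $K$ of $H$, the Lie algebra $\s(K)$ embeds in $\s(H)$. Moreover, $\dim\s(H)\le\GKdim H$.
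\end{thm}

\begin{proof}
For $K=\Bbbk$ we have $\p_K=\n$. Condition (a) of Theorem \ref{relative} holds by Engel's theorem. The core of $\n$ is nilpotent, so it lies in $\rad\dd$. Thus (b) becomes the stated condition on $\s(H)$.

By Lemma \ref{dictionary}(2), $\s(K)$ is a quotient of a subalgebra of $\dd$. By Levi's theorem it lifts to a subalgebra of $\dd$, and this subalgebra meets $\rad\dd$ trivially.

Finally, Lemma \ref{coisotropic} applies to $\mf i=\rad\dd$ and gives
\[
\dim\s(H)=\dim\mf i^\perp\le\dim\mf i=2\GKdim H-\dim\s(H).\qedhere
\]
\end{proof}

\begin{corollary}\label{graded}
A connected $\mathbb N$-graded Hopf algebra of finite GK-dimension is an IHOE of each of its Hopf subalgebras, homogeneous or not.
\end{corollary}

\begin{proof}
By Theorem \ref{equivalence}(4), $\g$ is graded in positive degrees. So $\dd$ is $\mathbb Z$-graded with $\dd_0=0$, and its degree derivation is invertible. By Jacobson's theorem \cite{Ja55}, $\dd$ is nilpotent. Hence (a) and (b) hold for every $K$.
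\end{proof}

\begin{example}\label{solvable}
Let $\s=\mf u\oplus\mf b$ be a split semisimple Lie algebra, where $\mf b$ is a Borel subalgebra and $\mf u$ is the nilradical of an opposite one. Equip $\dd=\s\ltimes\s^*$ with its canonical invariant form. Then $\g=\mf b\oplus\ann\mf b$ and $\n=\mf u\oplus\ann\mf u$ are complementary isotropic subalgebras. The first is solvable and the second is nilpotent. By Theorem \ref{equivalence}, there is a connected Hopf algebra $H$ with $\g(H)=\g$ solvable, $\s(H)\cong\s$ and $\GKdim H=\dim\s$.
\end{example}

\subsection{Coideal subalgebras}

For $K=\Bbbk$, the following result is \cite[Theorem 1.3]{YZ26}. Our proof is direct and does not use Section \ref{sec:deq}.

\begin{prop}\label{coideal}
Let $K=H_0\subset\cdots\subset H_n=H$ be a tower of Hopf Ore extensions, and let $A$ be a left or right coideal subalgebra of $H$. Then each $A\cap H_i$ either equals $A\cap H_{i-1}$ or is an Ore extension of it. In particular, $A$ is an iterated Ore extension of $A\cap K$.
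\end{prop}

\begin{proof}
By symmetry, we may assume that $\Delta(A)\subseteq A\otimes H$. It suffices to treat one step $H=K[z;\sigma,\partial]$ with $A\not\subseteq K$. By \cite[Proposition 2.8]{BOZZ15}, we may assume $\Delta(z)\in z\otimes1+1\otimes z+K\otimes K$. Applying $\Delta$ to $zb=\sigma(b)z+\partial(b)$ and comparing coefficients of $1\otimes z$ gives $\Delta\sigma=(\id\otimes\sigma)\Delta$. Hence $\sigma^{\pm1}=(\id\otimes\varepsilon\sigma^{\pm1})\Delta$ preserves $B=A\cap K$.

Let $a=\sum_{i\le m}b_iz^i\in A$, where $b_i\in K$, $b_m\neq0$ and $m\ge1$. Expand $\Delta(a)\in A\otimes H$ in powers of $Z=1\otimes z$, with left coefficients in $H\otimes K$:
\[
\Delta(a)=\Delta(b_m)Z^m+\bigl(m\Delta(b_m)(z\otimes1)+w\bigr)Z^{m-1}+\cdots,\qquad w\in K\otimes K.
\]
Every coefficient lies in $A\otimes K$. Applying $\id\otimes\varepsilon$ to the first one shows that $b_m\in B$. Since $K$ is connected, the right coideal generated by $b_m$ contains $1$, so $(\id\otimes f)\Delta(b_m)=1$ for some $f\in K^*$. Applying $\id\otimes f$ to the second coefficient shows that $A$ meets $z+K$.

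Changing $z$ by an element of $K$ does not change $\sigma$, so we may assume $z\in A$. Then $\partial(B)\subseteq B$. Since leading coefficients of elements of $A$ lie in $B$, induction on the degree gives $A=\bigoplus_iBz^i=B[z;\sigma,\partial]$.
\end{proof}

\section{Yetter--Drinfeld modules}\label{sec:YD}

This section removes the choice of $Q$ from the statement of the criterion. Throughout, $\Bbbk$ is algebraically closed. Let $\mathcal Y$ be the category of finite-dimensional left Yetter--Drinfeld modules over $H$, with braiding $c$. Let $\mathcal D$ be the category of finite-dimensional $\dd$-modules on which $\n$ acts nilpotently. Choose dual bases $(x_a)$ of $\g$ and $(\xi^a)$ of $\n$, and put $t=\sum_a(x_a\otimes\xi^a+\xi^a\otimes x_a)$.

\begin{thm}\label{YD}
The tensor product of two simple objects of $\mathcal Y$ is semisimple. All such products are multiplicity free if and only if $H$ is an IHOE of $\Bbbk$.
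\end{thm}

We need the following comparison. For its analogue over $\Bbbk[[\hbar]]$, see \cite{ATL}.

\begin{lemma}\label{modules}
There is a dimension-preserving equivalence $F\colon\mathcal Y\to\mathcal D$ such that, for all $V,W\in\mathcal Y$,
\[
F\bigl(\ker(c^2-1)|_{V\otimes W}\bigr)\cong\ker t|_{FV\otimes FW}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the category of $\mathbb N^2$-graded Hopf algebras $B$ with $B_0=H$, whose morphisms are graded and restrict to the identity on $H$. Its objects are connected, because the coradical lies in degree $0$. Let $\mathcal C'$ be the analogous category of conilpotent Lie bialgebras $\mf b$ with $\mf b_0=\g$. Theorem \ref{equivalence} gives an equivalence $\mathcal C\to\mathcal C'$. Below, $\alpha$ denotes a nonzero element of $\mathbb N^2$.

\emph{Step 1: free objects.} Each $B\in\mathcal C$ is a biproduct $R\#H$ \cite{Ra85}. The primitive elements of $R$ of degree $\alpha$ form a Yetter--Drinfeld module $P_\alpha(B)$. For $V\in\mathcal Y$, let $T_\alpha V=T(V)\#H$, where $V$ is placed in degree $\alpha$ and is primitive in $T(V)$. Then
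\begin{equation}\label{free-hopf}
\Hom_{\mathcal C}(T_\alpha V,B)=\Hom(V,P_\alpha(B)).
\end{equation}

For $\mf b\in\mathcal C'$, the cocycle and co-Jacobi identities make $\mf b_\alpha$ a $\dd$-module. Here $\g$ acts by the bracket, and $\xi\in\n$, extended by zero in positive degrees, acts by $-(\xi\otimes\id)\delta$. The elements $v\in\mf b_\alpha$ such that
\begin{equation}\label{cobracket}
\delta(v)=\sum\nolimits_a\xi^av\wedge x_a
\end{equation}
form a submodule $P_\alpha(\mf b)$. For $X\in\mathcal D$, let $L_\alpha X=\Lie(X)\rtimes\g$, where $\Lie(X)$ is the free Lie algebra on $X$ placed in degree $\alpha$. By the $\dd$-module axioms, formula \eqref{cobracket} on $X$ and the cobracket of $\g$ extend uniquely to a Lie bialgebra structure on $L_\alpha X$; this is the bosonization of a free braided-Lie bialgebra \cite{Ma00}. It is conilpotent, since $\n$ acts nilpotently in each degree and the remaining components of $\delta$ involve only lower degrees. We have
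\begin{equation}\label{free-lie}
\Hom_{\mathcal C'}(L_\alpha X,\mf b)=\Hom_\dd(X,P_\alpha(\mf b)).
\end{equation}

\emph{Step 2: the functor.} Suppose that $B=R\#H\in\mathcal C$ lives in degrees $\mathbb N\alpha$. Then $P_\alpha(B)=R_\alpha$ and $P_\alpha(\g(B))=\g(B)_\alpha$. Moreover,
\begin{equation}\label{degree-one}
B_\alpha=R_\alpha\otimes H,\qquad (B^{\cl})_\alpha=\g(B)_\alpha\otimes H^{\cl}.
\end{equation}
By Proposition \ref{classical}, these two modules have the same associated graded module for the coradical filtration. It is a Hopf module over $\gr H$, so it has a homogeneous basis, and such a basis lifts to a basis of either module. Hence $\dim R_\alpha=\dim\g(B)_\alpha$.

Put $FV=\g(T_\alpha V)_\alpha$. This does not depend on $\alpha$, it lies in $\mathcal D$, and $\dim FV=\dim V$. By \eqref{free-lie} there is a natural morphism $L_\alpha FV\to\g(T_\alpha V)$. It corresponds to a morphism $\psi\colon B\to T_\alpha V$ in $\mathcal C$, which is bijective in degree $\alpha$ by \eqref{degree-one}. By \eqref{free-hopf}, $\psi$ has a section $s$. The map $\g(s)\colon\g(T_\alpha V)\to L_\alpha FV$ is injective, and its image contains the generators $\g$ and $FV$. Therefore
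\begin{equation}\label{free-match}
\g(T_\alpha V)\cong L_\alpha FV,\quad\text{naturally in }V.
\end{equation}
Now \eqref{free-hopf}, \eqref{free-lie} and \eqref{free-match} show that $F$ is fully faithful. Given $X\in\mathcal D$, let $B=R\#H$ correspond to $L_\alpha X$. Then $R_\alpha\in\mathcal Y$, and the morphism $T_\alpha R_\alpha\to B$ is bijective in degree $\alpha$. So $FR_\alpha\cong X$, and $F$ is an equivalence.

\emph{Step 3: tensor products.} Take $\alpha=(1,0)$ and $\beta=(0,1)$. The coproduct of $T_\alpha V$ and $T_\beta W$ in $\mathcal C$ is $B=T(V\oplus W)\#H$. The coproduct of $L_\alpha FV$ and $L_\beta FW$ in $\mathcal C'$ is $\mf b=\Lie(FV\oplus FW)\rtimes\g$. Thus $\g(B)\cong\mf b$.

For $u\in V\otimes W$ and $u'\in W\otimes V$, the element $u+u'$ is primitive in $T(V\oplus W)$ exactly when $u'=-c(u)$ and $u=-c(u')$. So $P_{\alpha+\beta}(B)\cong\ker(c^2-1)$. On the Lie side, $\mf b_{\alpha+\beta}=FV\otimes FW$. By \eqref{cobracket}, the component of $\delta([v,w])=v\cdot\delta(w)-w\cdot\delta(v)$ in $FV\wedge FW$ is
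\[
\sum\nolimits_a(x_av\wedge\xi^aw+\xi^av\wedge x_aw).
\]
So $P_{\alpha+\beta}(\mf b)=\ker t$. Applying \eqref{free-hopf}, \eqref{free-lie} and \eqref{free-match} in degree $\alpha+\beta$ gives a bijection $\Hom(U,\ker(c^2-1))\cong\Hom_\dd(FU,\ker t)$, natural in $U\in\mathcal Y$. Yoneda's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{YD}]
The finite-dimensional simple $\dd$-modules are the modules $S\otimes\chi$, where $S$ is a simple $\s(H)$-module and $\chi$ is a character of $\dd$. The image of $\n$ in $\s(H)$ consists of nilpotent elements, so $S\otimes\chi$ lies in $\mathcal D$ exactly when $\chi(\n)=0$. All simple objects of $\mathcal D$ are therefore killed by the ideal
\[
\mf i=\rad\dd\cap([\dd,\dd]+\n).
\]
The quotient $\dd/\mf i$ is reductive because $[\dd,\rad\dd]\subseteq\mf i$. Also $\n\subseteq[\dd,\dd]+\mf i$ because $\dd=[\dd,\dd]+\rad\dd$. Lemma \ref{coisotropic} gives $\mf i^\perp\subseteq\mf i$, which means that $t\in\mf i\otimes\dd+\dd\otimes\mf i$. So $t$ acts by zero on the tensor product of two simple objects of $\mathcal D$.

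Let $V,W\in\mathcal Y$ be simple. By Lemma \ref{modules} and a comparison of dimensions, $c^2=1$ on $V\otimes W$ and $F(V\otimes W)\cong FV\otimes FW$. The right side has the form $(S\otimes S')\otimes\chi$, so it is semisimple, with the same multiplicities as $S\otimes S'$.

If $\s(H)\cong\SL_2^{\oplus r}$, these multiplicities are at most $1$ by the Clebsch--Gordan rule. Otherwise $\s(H)$ has a simple factor of rank $\ell\ge2$. Let $S$ be its adjoint module and let $S'$ be a simple module for it with regular highest weight. Then $S'$ occurs $\ell$ times in $S\otimes S'$. The result now follows from Theorem \ref{criterion}.
\end{proof}

\section{Small GK-dimension and extensions}\label{sec:low}

We now find the smallest dimensions in which the IHOE property can fail, and examine an explicit example.

\subsection{The optimal bounds}

Let $\nu(\Bbbk)$ be the least dimension of a simple Lie algebra over $\Bbbk$ that is not isomorphic to $\SL_2(\Bbbk)$. For instance, $\nu(\mathbb R)=3$, and $\nu(\Bbbk)=8$ if $\Bbbk$ is algebraically closed.

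\begin{thm}\label{seven}
\begin{enumerate}
\item Every connected Hopf algebra of GK-dimension less than $\nu(\Bbbk)$ is an IHOE of $\Bbbk$. This fails in GK-dimension $\nu(\Bbbk)$.
\item If $\Bbbk$ is algebraically closed, every connected Hopf algebra of GK-dimension at most $7$ is an IHOE of its primitive part. This fails in GK-dimension $8$.
\end{enumerate}
\end{thm}

Part (2) requires a computation with $\SL_2$-modules.

\begin{lemma}\label{sl2}
Let $\Bbbk$ be algebraically closed, let $\g$ be a conilpotent Lie bialgebra with $\dim\g\le7$, and put $P=\ker\delta$. Then every subalgebra $\mf a\cong\SL_2$ of $P$ acts trivially on $\g/P$.
\end{lemma}

\begin{proof}
Since $\delta(\mf a)=0$, the map $\delta$ is $\mf a$-equivariant. Write $P=\mf a\oplus W_0$ and $\g=P\oplus W_1$ as $\mf a$-modules, so that $\dim W_0+\dim W_1\le4$. Suppose that $W_1$ contains a nontrivial simple module $V$. Put $P_2=\delta^{-1}(\Lambda^2P)$. As $\n=\g^*$ acts nilpotently on $\g/P$, we have $P_2\ne P$, and $\delta$ embeds $P_2/P$ in $\Lambda^2P$. Let $(a_i)$ and $(a^i)$ be bases of $\mf a$ that are dual for the Killing form.

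\emph{Case 1: $\dim V$ is even.} The parity of $\mf a$-weights defines a nontrivial involution of the Lie bialgebra $\g$. The nilpotent Lie algebra $\n$ is generated by any complement of $[\n,\n]$, so this involution is nontrivial on $\n/[\n,\n]=P^*$. Hence $W_0$ has an even-dimensional simple summand. It follows that $W_0$ and $W_1=V$ are both simple of dimension $2$, and that $P_2=\g$.

By parity, $\delta(V)\subseteq\mf a\wedge W_0$. This module contains exactly one copy of $V$, so $\delta(v)=\sum_ia_i\wedge[a^i,\varphi(v)]$ for an isomorphism $\varphi\colon V\to W_0$. For $u\in W_0$, parity gives $[u,v]\in\mf a$. Thus $0=\delta([u,v])=u\cdot\delta(v)$. Since $\mf a$ acts trivially on $\Lambda^2W_0$, the component of $u\cdot\delta(v)$ in $\Lambda^2W_0$ is
\[
\sum\nolimits_i[u,a_i]\wedge[a^i,\varphi(v)]=u\wedge\sum\nolimits_i[a_i,[a^i,\varphi(v)]].
\]
This is a nonzero multiple of $u\wedge\varphi(v)$, which is a contradiction for suitable $u$ and $v$.

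\emph{Case 2: $\dim V=3$.} Here $\g=\mf a\oplus V$ or $\g=\mf a\oplus V\oplus\Bbbk z$ with $[\mf a,z]=0$. We claim that $V\subseteq P_2$. If $P\ne\mf a$, this holds because $\g/P$ is simple. If $P=\mf a$, it holds because $P_2/P$ is a nonzero submodule of $\Lambda^2\mf a\cong\mf a$.

Choose an isomorphism of modules $\mf a\to V$, $x\mapsto v_x$. By equivariance, $[v_x,v_y]\in\gamma v_{[x,y]}+\mf a$ for some scalar $\gamma$. After replacing $v_x$ by $v_x-\frac\gamma2x$, we may assume $[V,V]\subseteq\mf a$. Again by equivariance,
\[
\delta(v_y)=\lambda\sum\nolimits_i[y,a_i]\otimes a^i+\mu\,y\wedge z,
\]
where the last term is present only if $z\in P$. We have $0=\delta([v_x,v_y])=v_x\cdot\delta(v_y)-v_y\cdot\delta(v_x)$, with $[v_x,y]=v_{[x,y]}$ and $[v_x,z]\in\mf a\oplus V$. The component in $V\otimes z$ is $2\mu\,v_{[x,y]}\otimes z$, so $\mu=0$. The component in $V\otimes\mf a$ is then $\lambda\sum_iv_{[[x,y],a_i]}\otimes a^i$, so $\lambda=0$. Thus $V\subseteq P$, a contradiction.
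\end{proof}

\begin{proof}[Proof of Theorem \ref{seven}]
(1) If $\GKdim H<\nu(\Bbbk)$, then $\dim\s(H)<\nu(\Bbbk)$ by Theorem \ref{criterion}. So every simple factor of $\s(H)$ is $\SL_2(\Bbbk)$, and $H$ is an IHOE of $\Bbbk$. Now let $L\not\cong\SL_2(\Bbbk)$ be simple of dimension $\nu(\Bbbk)$. The Hopf subalgebras of $U(L)$ are the enveloping algebras of the subalgebras of $L$, and none of these subalgebras has codimension one. By Lemma \ref{codim-one}, $U(L)$ is not an IHOE of $\Bbbk$.

(2) For $K=U(P(H))$, Theorem \ref{equivalence}(3) gives $\p_K=P\oplus\n$ with $P=\ker\delta$. Condition (b) of Theorem \ref{relative} holds by (1), since its left side is a quotient of $\s(H)$. As $\delta(P)=0$, the subalgebra $\n$ is an ideal of $\p_K$. It acts nilpotently, so it kills the composition factors of $\dd/\p_K\cong\g/P$. A Levi subalgebra of $P$ is generated by copies of $\SL_2$, so it acts trivially on $\g/P$ by Lemma \ref{sl2}. By Lie's theorem all composition factors are one-dimensional, which is (a). The failure in GK-dimension $8$ is \cite[Theorem 1.2]{HW}; Theorem \ref{extension} below gives another example.
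\end{proof}

\subsection{The projective Hopf algebra}

Let $K=\Bbbk[x_1,x_2]$ with $x_1,x_2$ primitive. Let $\mf q\cong\mf{gl}_2\ltimes\Bbbk^2$ be the Lie algebra of derivations of $K$ spanned by $e_{ij}=x_i\partial_j$ and $y_i=x_ie$, where $e=e_{11}+e_{22}$. The smash product $H=K\#U(\mf q)$ has the defining relations
\begin{gather*}
[x_i,x_j]=[y_i,y_j]=0,\qquad [y_i,x_j]=x_ix_j,\\
[e_{ij},e_{kl}]=\delta_{jk}e_{il}-\delta_{li}e_{kj},\qquad[e_{ij},x_k]=\delta_{jk}x_i,\qquad[e_{ij},y_k]=\delta_{jk}y_i .
\end{gather*}
Let $\varepsilon$ vanish on the generators, let the $x_i$ and $e_{ij}$ be primitive, and put
\[
\Delta(y_i)=y_i\otimes1+1\otimes y_i+w_i,\qquad w_i=\sum\nolimits_je_{ij}\otimes x_j+e\otimes x_i .
\]
Up to conventions, this is the Hopf algebra $\mathcal H_{2\,\mathrm{Proj}}$ of \cite[Section 3.2]{Su13}. For completeness we check the axioms in the proof below, which is independent of Section \ref{sec:deq}.

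\begin{thm}\label{extension}
$H$ is a connected Hopf algebra of GK-dimension $8$, and $\Bbbk\to K\to H\to U(\mf q)\to\Bbbk$ is an exact sequence whose end terms are IHOEs of $\Bbbk$. However, $H$ has no Hopf subalgebra of GK-dimension $7$. In particular, it is not an IHOE of any proper Hopf subalgebra.
\end{thm}

\begin{proof}
The relations involving $y_i$ are preserved by $\Delta$ because
\begin{gather*}
[w_i,\Delta x_k]=x_i\otimes x_k+x_k\otimes x_i,\qquad[\Delta e_{jk},w_i]=\delta_{ki}w_j,\qquad[y_i\otimes1,w_k]=-y_k\otimes x_i-y_i\otimes x_k,\\
[1\otimes y_i,w_k]-[1\otimes y_k,w_i]=\sum\nolimits_j(e_{kj}\otimes x_ix_j-e_{ij}\otimes x_kx_j)=-[w_i,w_k].
\end{gather*}
The remaining relations involve only primitive elements. Coassociativity holds because $w_i$ is a sum of tensors of primitive elements. Give $x_i,e_{ij}$ degree $1$ and $y_i$ degree $2$. This defines a bialgebra filtration $(H_{[n]})_n$ with $H_{[0]}=\Bbbk$, whose associated graded algebra is a polynomial algebra in $8$ variables. So $H$ is a connected Hopf algebra of GK-dimension $8$.

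Sending $x_1,x_2$ to $0$ defines a Hopf algebra surjection $\pi\colon H\to U(\mf q)$ with kernel $K^+H$. Since $(\id\otimes\pi)(w_i)=0$, the coaction $(\id\otimes\pi)\Delta$ is the usual one on a smash product, and its coinvariants are $K$. Thus the sequence is exact. Clearly $K$ is an IHOE of $\Bbbk$. So is $U(\mf q)$, by Lemmas \ref{codim-one} and \ref{flag}, because $\mf q/\rad\mf q\cong\SL_2(\Bbbk)$.

The associated graded Hopf algebra of $(H_{[n]})_n$ is the coordinate ring $\mathcal O(N)$ of a unipotent group. In the basis $X_i,E_{ij},Y_i$ of $\Lie N$ dual to the generators, the only nonzero brackets are
\[
[E_{ij},X_l]=\delta_{jl}Y_i+\delta_{ij}Y_l .
\]
If $\sum a_{ij}E_{ij}+\sum b_lX_l$ is central, bracketing with $E_{12}$ and $E_{21}$ gives $b=0$. Bracketing with the $X_l$ gives $a+\operatorname{tr}(a)1=0$, so $a=0$. Hence the centre of $\Lie N$ is $\Bbbk Y_1\oplus\Bbbk Y_2$.

Suppose that $H'\subset H$ is a Hopf subalgebra of GK-dimension $7$. For the induced filtration, its associated graded algebra is a Hopf subalgebra $\mathcal O(N/M)$ of $\mathcal O(N)$, with $M$ a closed normal subgroup. This algebra is affine, so it has GK-dimension $7$ by \cite[Proposition 6.6]{KL00}, and $\dim M=1$. A one-dimensional ideal of a nilpotent Lie algebra is central. Therefore $\mathcal O(N/M)=\Bbbk[x_i,e_{ij},y]$ for some nonzero $y\in\Bbbk y_1\oplus\Bbbk y_2$. It follows that $H_{[1]}\subseteq H'$, and that the image of $H'\cap H_{[2]}$ in $H_{[2]}/H_{[1]}^2\cong\Bbbk y_1\oplus\Bbbk y_2$ is the line $\Bbbk y$. This line is stable under all $[e_{ij},-]$, which is impossible since $\Bbbk^2$ is a simple $\mf{gl}_2$-module.

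Finally, a proper Hopf subalgebra of $H$ has smaller GK-dimension \cite[Lemma 7.4]{Zh13}. So the last assertion follows from Lemma \ref{codim-one}(2).
\end{proof}

\subsection{Further remarks}

\begin{remark}
Let $\Bbbk$ be algebraically closed. By Theorem \ref{seven}, no connected counterexample to \cite[Question 1.2]{YZ26} has GK-dimension less than $8$. By Theorem \ref{criterion}, a connected Hopf algebra $H$ of GK-dimension $8$ fails to be an IHOE of $\Bbbk$ exactly when $\s(H)\cong\SL_3$.
\end{remark}

\begin{remark}
In Theorem \ref{extension}, a flag $(\mf q_i)$ in $\mf q$ gives left coideal subalgebras $K\#U(\mf q_i)$ of $H$, each an Ore extension of the previous one. So an Ore tower of coideal subalgebras does not force $H$ to be an IHOE. Theorem \ref{equivalence} does not describe one-sided coideal subalgebras, and we do not determine which connected Hopf algebras have such a tower.
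\end{remark}

\end{document}
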